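# A short proof of asymptotic normality for kernel extremal regression quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daouia, Gardes and Girard (2013) established the joint asymptotic normality of kernel estimators of intermediate conditional quantiles, for any real extreme-value index. We give a one-page proof from the central limit theorem for bounded summands and the mean value theorem. It uses no density estimation, no expansion of a ratio and no result from extreme-value theory. The proof also shows that the published statement is false in a boundary case, for irregular tuning sequences. We give a counterexample and a necessary and sufficient condition in that case, so the theorem is proved in every instance in which it is true.

## 1. The result

### Setting

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$, where $X$ has density $g$. Write $\bar F(y|x')=P(Y>y\mid X=x')$. Fix a point $x$ and put
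$$
S=\bar F(\cdot|x),\qquad f=-S',\qquad q(u)=\inf\{y:S(y)\le u\},\qquad y_F=\sup\{y:S(y)>0\}.
$$
For a kernel $K$ and a bandwidth $h=h_n$, the estimators are
$$
\hat S(y)=\frac{\sum_i K((x-X_i)/h)\,\mathbf 1\{Y_i>y\}}{\sum_i K((x-X_i)/h)},\qquad \hat q(u)=\inf\{y:\hat S(y)\le u\}.
$$
They are defined arbitrarily if the denominator vanishes.

Fix $0<\tau_J<\dots<\tau_1\le1$ and a sequence $\alpha=\alpha_n$. Put $k=nh^p\alpha$, $\hat q_j=\hat q(\tau_j\alpha)$ and
$$
\Delta_n(\kappa,\lambda)=\sup\left\{\left|\frac{\bar F(q(u)|x')}{u}-1\right|:\ x'\in B(x,h),\ \kappa\alpha\le u\le\lambda\alpha\right\}.
$$
We assume the following.

- **(H1)** $S$ is continuous. On some interval $(y_0,y_F)$ it is twice differentiable with $S'<0$, and $SS''/(S')^2\to\gamma+1$ as $y\uparrow y_F$, where $\gamma\in\mathbb R$.
- **(H2)** $g$ is continuous at $x$ and $g(x)>0$.
- **(H3)** $K$ is a bounded probability density supported in the unit ball.
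- **(H4)** $h\to0$, $\alpha\to0$, $k\to\infty$, and $\sqrt k\,\Delta_n(\kappa,1)\to0$ for some $\kappa\in(0,\tau_J)$.

In the von Mises condition (H1), the requirement $S'<0$ only says that the quotient is defined. Set
$$
c=\frac{\|K\|_2^2}{g(x)},\qquad Z_j=f(q(\alpha))\sqrt{nh^p/\alpha}\,\bigl(\hat q_j-q(\tau_j\alpha)\bigr).
$$
The main theorem of Daouia, Gardes and Girard [2, Theorem 1] asserts that
$$
(Z_j)_{j\le J}\xrightarrow{d}N(0,c\Sigma),\qquad \Sigma_{jl}=\frac{(\tau_j\tau_l)^{-\gamma}}{\max(\tau_j,\tau_l)}. \tag{N}
$$
Its hypotheses imply (H1)–(H4). They also require that $g$ be Lipschitz and that $kh^2\to0$.

### What is proved here

Define the normalised weight
$$
w=\frac{K((x-X)/h)}{E\,K((x-X)/h)},
$$
and let $w_i$ be the same function of $X_i$.

**Theorem.** *Assume (H1)–(H4).*

**(a)** *If $\tau_1<1$, then (N) holds. It also holds for $\tau_1=1$ if $\sqrt k\,\Delta_n(\kappa,\lambda)\to0$ for some $\lambda>1$. This last condition follows from (H4) when $(\alpha_n)$ and $(h_n)$ are regularly varying with negative indices, for example negative powers of $n$ times powers of $\log n$.*

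**(b)** *For $\tau_1=1$ and arbitrary sequences, (N) holds if and only if*
$$
e_n(s):=\frac{\sqrt k}{\alpha}\,E\Bigl[w\,\mathbf 1\bigl\{q(\alpha+s\alpha/\sqrt k)<Y\le q(\alpha)\bigr\}\Bigr]\longrightarrow s\quad\text{for every }s>0. \tag{E}
$$

**(c)** *For $\tau_1=1$, (N) can fail even when all the hypotheses of [2, Theorem 1] hold.*

The main contribution is the short proof in Section 2. Parts (b) and (c), proved in Section 3, appear to be new. They show that the condition added at $\tau_1=1$ is a necessary correction to the published statement.

### Earlier work

For a fixed quantile level, see Berlinet, Gannoun and Matzner-Løber [1]. Intermediate levels with heavy tails were treated by Daouia, Gardes, Girard and Lekina [3]. That theory has been extended to functional covariates [6, 8], mixing data [4] and locally stationary series [11]. These results assume $\gamma>0$, whereas [2] covers all real $\gamma$. Gardes, Guillou and Roman [7] treat general weights under a different tail condition.

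The proof in [2] is the simplest earlier proof of (N) for all $\gamma$ that I know, and Section 5 compares it with the present one. I have not made a line-by-line comparison with [7], and I claim no priority for the weaker assumptions on $g$ and $h$.

Two classical ideas are used. One is to study the root of a monotone estimating equation through the sign of that equation, as in Huber [10]. The other is to pass to the uniform scale, as is done for intermediate order statistics in Falk [5] and de Haan and Ferreira [9, §2.2]. Here the variables $S(Y_i)$ need be neither uniform nor independent of the weights. Even so, the two ideas together reduce the problem to two conditional moments of an indicator, and both can be read directly from the bound on $\Delta_n$.

Besides elementary facts about weak convergence, the proof quotes only the following case of the Lindeberg–Feller theorem [12, Proposition 2.27].

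> **CLT.** For each $n$, let $T_n$ be a sum of finitely many independent random vectors in $\mathbb R^J$, each of norm at most $\varepsilon_n$, where $\varepsilon_n\to0$. If $ET_n\to\mu$ and $\operatorname{Cov}T_n\to\Gamma$, then $T_n\xrightarrow{d}N(\mu,\Gamma)$.

## 2. Proof of (a)

The idea is to study $S(\hat q_j)$, the true probability of exceeding the estimated quantile. Put
$$
R_j=\sqrt k\,\Bigl(\tau_j-\frac{S(\hat q_j)}{\alpha}\Bigr),\qquad u_j(z)=\alpha\Bigl(\tau_j-\frac z{\sqrt k}\Bigr),
$$
so that $S(\hat q_j)=u_j(R_j)$. Let $G$ be a centred Gaussian vector with covariances $c\min(\tau_j,\tau_l)$. We show that $R\xrightarrow{d}G$ and then change scale. Throughout, $n$ is large.

For $r=1,2$, a change of variables gives $E\,K^r((x-X)/h)\sim h^pg(x)\int K^r$. Hence, for some constant $C$,
$$
Ew=1,\qquad h^pEw^2\to c,\qquad 0\le w\le Ch^{-p}. \tag{1}
$$
In particular $P(w>0)\ge h^p/C$. All the $w_i$ therefore vanish with probability at most $e^{-nh^p/C}\to0$, and we ignore that event.

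**Step 1: an exact equivalence.** By (H1), $S$ is a decreasing bijection from $(y_0,y_F)$ onto an interval $(0,u_*)$, with inverse $q$. Also, $\hat S$ is nonincreasing and right-continuous. So for fixed $z\in\mathbb R$,
$$
R_j\le z\iff \hat q_j\le q(u_j(z))\iff \hat S\bigl(q(u_j(z))\bigr)\le\tau_j\alpha\iff T_j(z)\le0, \tag{2}
$$
where
$$
T_j(z)=\frac{\sqrt k}{n\alpha}\sum_{i=1}^n w_i\Bigl(\mathbf 1\{Y_i>q(u_j(z))\}-\tau_j\alpha\Bigr).
$$

**Step 2: one application of the CLT.** Fix $z_1,\dots,z_J$. Write $T_j=T_j(z_j)$ and $D_j=\mathbf 1\{Y>q(u_j(z_j))\}-\tau_j\alpha$.

Each $u_j(z_j)$ eventually lies in $[\kappa\alpha,\alpha]$ if $\tau_1<1$, and in $[\kappa\alpha,\lambda\alpha]$ if $\tau_1=1$. The assumption on $\Delta_n$ thus gives, uniformly over $X\in B(x,h)$,
$$
E(D_j\mid X)=\frac{\alpha}{\sqrt k}\bigl(-z_j+o(1)\bigr),\qquad E(D_jD_l\mid X)=\alpha\bigl(\min(\tau_j,\tau_l)+o(1)\bigr). \tag{3}
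$$
For the second formula, the two exceedance events are nested, so the product of their indicators is the smaller indicator. The remaining terms contribute $O(\alpha^2)$.

Since $w=0$ almost surely on $\{X\notin B(x,h)\}$, (1) and (3) give
$$
ET_j=\frac{\sqrt k}{\alpha}E(wD_j)\to-z_j,
$$
$$
\operatorname{Cov}(T_j,T_l)=\frac{h^p}{\alpha}E(w^2D_jD_l)-\frac{ET_j\,ET_l}{n}\to c\min(\tau_j,\tau_l).
$$
Each summand of $T_j$ has absolute value at most $C/\sqrt k\to0$. By the CLT,
$$
(T_j(z_j))_{j\le J}\xrightarrow{d}(G_j-z_j)_{j\le J}. \tag{4}
$$
The $G_j$ have no atoms, so (2) yields $P(R_j\le z_j\ \forall j)\to P(G_j\le z_j\ \forall j)$. That is, $R\xrightarrow{d}G$.

**Step 3: change of scale.** Let $\ell=f\circ q$ on $(0,u_*)$, so that $q'=-1/\ell$. By the chain rule and (H1),
$$
\frac{d\log\ell(u)}{d\log u}=\frac{SS''}{(S')^2}(q(u))\to\gamma+1\qquad(u\downarrow0).
$$
The mean value theorem gives
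$$
\ell(t\alpha)/\ell(\alpha)\to t^{\gamma+1}\quad\text{locally uniformly in }t>0. \tag{5}
$$
Hence, locally uniformly in $z$,
$$
\varphi_{n,j}(z):=\frac{\sqrt k\,\ell(\alpha)}{\alpha}\bigl(q(u_j(z))-q(\tau_j\alpha)\bigr)=\int_0^z\frac{\ell(\alpha)}{\ell(u_j(v))}\,dv\to\tau_j^{-\gamma-1}z. \tag{6}
$$
Since $R_j$ is tight, $S(\hat q_j)=u_j(R_j)$ lies in $(0,u_*)$ with probability tending to one. On that event $\hat q_j=q(u_j(R_j))$, which means $Z_j=\varphi_{n,j}(R_j)$. Therefore
$$
Z_j=\tau_j^{-\gamma-1}R_j+o_P(1).
$$
The limiting covariance is $c(\tau_j\tau_l)^{-\gamma-1}\min(\tau_j,\tau_l)=c\Sigma_{jl}$. This proves (N). ∎

*The last sentence of (a).* Suppose that $\alpha_{\lfloor tn\rfloor}/\alpha_n\to t^{-a}$ and $h_{\lfloor tn\rfloor}/h_n\to t^{-b}$ for all $t>0$, where $a,b>0$. Choose $t<1$ and $\lambda$ with $\kappa t^{-a}<1<\lambda<t^{-a}$, and let $n'=\lfloor tn\rfloor$. Eventually $h_{n'}\ge h_n$ and $[\kappa\alpha_{n'},\alpha_{n'}]\supset[\alpha_n,\lambda\alpha_n]$. Thus
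$$
\Delta_n(\kappa,\lambda)\le\max\{\Delta_n(\kappa,1),\Delta_{n'}(\kappa,1)\}.
$$
The right side is $o(k_n^{-1/2})$, because $k_{n'}/k_n$ has a positive limit. ∎

## 3. The boundary case $\tau_1=1$

Condition (H4) concerns only thresholds at or above $q(\alpha)$, while the estimate $\hat q(\alpha)$ may fall below $q(\alpha)$. The proof of [2, Theorem 1] overlooks this where it asserts, in its notation, that eventually $z_{n,j}(x)\in[y_n(x),z_n(x)]$. That assertion is false when $\tau_j=1$ and $z_j<0$.

### Proof of (b)

Under (H1)–(H4) alone, (2) and (6) remain valid, and Step 2 proves (4) whenever $z_1\ge0$.

Let $s>0$. The difference $T_1(-s)-T_1(0)$ is a sum of independent variables with values in $[0,C/\sqrt k]$. Its mean is $e_n(s)$, so its variance is at most $Ce_n(s)/\sqrt k$. By Chebyshev's inequality,
$$
T_1(-s)=T_1(0)+e_n(s)+o_P\bigl(1+e_n(s)\bigr). \tag{7}
$$
If (E) holds, then (7) extends (4) to $z_1=-s$, and (N) follows as in Section 2.

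Conversely, assume (N). By (2) and (6),
$$
P(T_1(-s)\le0)=P\bigl(Z_1\le\varphi_{n,1}(-s)\bigr)+o(1)\to P(G_1\le-s).
$$
Along any subsequence on which $e_n(s)\to e\in[0,\infty]$, (7) shows that the same probability tends to $P(G_1\le-e)$. Hence $e=s$, which proves (E). ∎

### Proof of (c)

Take $p=J=1$, $\tau_1=1$, $x=0$, $\kappa=3/4$ and $K=\frac12\mathbf 1_{[-1,1]}$. Let $g$ be a Lipschitz density that is constant and positive on $[-1,1]$. Let $S(y)=1/(1+e^y)$, which satisfies (H1) with $\gamma=0$. For $m\ge3$, set
$$
\alpha_n=h_n=2^{-m}\qquad\text{when }8^m\le n<8^{m+1}.
$$
Then $2^m\le k<2^{m+3}$, so $k\to\infty$ and $kh^2\to0$.

For each $m\ge3$, choose a smooth increasing bijection $\psi_m$ of $[0,1]$ that is the identity outside $I_m=(2^{-m},\frac32\,2^{-m})$ and satisfies
$$
\psi_m(2^{-m}+4^{-m})=\tfrac54\,2^{-m}.
$$
Define
$$
\bar F(y|x')=\begin{cases}\psi_m(S(y))&\text{if }2^{-m-1}<|x'|\le2^{-m}\text{ for some }m\ge3,\\ S(y)&\text{otherwise.}\end{cases}
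$$
Each conditional survival function is smooth and equals $S$ for large $y$, so the von Mises condition holds at every $x'$. Also $\sup_y|\bar F(y|x')-S(y)|\le|x'|$, so the conditional law is continuous at $x=0$.

Let $8^m\le n<8^{m+1}$. On $B(0,h)$, only the identity and the maps $\psi_{m'}$ with $m'\ge m$ occur. The interval $I_m$ lies above $\alpha$, and $I_{m'}$ lies below $\frac34\alpha$ for $m'>m$. Therefore $\Delta_n(3/4,1)=0$, and all the hypotheses of [2, Theorem 1] hold.

Fix $s>0$. For large $n$ we have $\alpha+s\alpha/\sqrt k\ge2^{-m}+4^{-m}$. When $h/2<|X|\le h$, the event in (E) then has conditional probability
$$
\psi_m(\alpha+s\alpha/\sqrt k)-\alpha\ge\alpha/4.
$$
Since $E[w\mathbf 1\{h/2<|X|\le h\}]=1/2$, we get $e_n(s)\ge\sqrt k/8\to\infty$. So (E) fails, and by (b) so does (N). ∎

In this example, (2), (4) and (7) show that $P(R_1\le z)$ tends to $0$ for $z<0$ and to $P(G_1\le z)$ for $z\ge0$. By Step 3, the true limit of $Z_1$ is $\max(G_1,0)$.

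## 4. The refined Pickands estimators

Theorem 3 of [2] is derived there from (N) by several pages of expansions. It follows more quickly from affine equivariance. It has $\tau_1=1$, so (N) is supplied by part (a) or (b) above.

Let $J\ge3$, $0<r<1$ and $\tau_j=r^{j-1}$. Let $\pi_1,\dots,\pi_{J-2}$ sum to one, and put $L_\gamma(t)=\int_1^t s^{\gamma-1}ds$. Define
$$
\hat\gamma=\frac1{\log r}\sum_{j=1}^{J-2}\pi_j\log\frac{\hat q_j-\hat q_{j+1}}{\hat q_{j+1}-\hat q_{j+2}},\qquad
\hat a=\frac1{L_{\hat\gamma}(r)}\sum_{j=1}^{J-2}\pi_jr^{\hat\gamma j}(\hat q_j-\hat q_{j+1}).
$$

**Corollary.** *Assume (H1)–(H4) and (N). Assume also the bias condition of [2, Theorem 3]: for some $a_n>0$ and all $j\le J$,*
$$
\frac{q(\tau_j\alpha)-q(\alpha)}{a_n}=v_j+o(k^{-1/2}),\qquad v_j=L_\gamma(1/\tau_j).
$$
*Then $\sqrt k\,\bigl(\hat\gamma-\gamma,\ \hat a/a_n-1,\ (\hat q_1-q(\alpha))/a_n\bigr)$ has a centred Gaussian limit.*

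*Proof.* By (5),
$$
\frac{\ell(\alpha)}{\alpha}\bigl(q(r\alpha)-q(\alpha)\bigr)=\int_r^1\frac{\ell(\alpha)}{\ell(t\alpha)}\,dt\to v_2>0,
$$
so $a_n\sim\alpha/\ell(\alpha)$. The vector $V_j=(\hat q_j-q(\alpha))/a_n$ therefore satisfies $\sqrt k(V-v)=Z+o_P(1)$.

Replacing each $\hat q_j$ by $V_j$ leaves $\hat\gamma$ unchanged and divides $\hat a$ by $a_n$. Hence $(\hat\gamma,\hat a/a_n,V_1)=\Psi(V)$ for a map $\Psi$ that does not depend on $n$. Since $v_j-v_{j+1}=r^{-\gamma j}L_\gamma(r)<0$, this map is smooth near $v$ and $\Psi(v)=(\gamma,1,0)$. Consequently
$$
\sqrt k\,\bigl(\Psi(V)-\Psi(v)\bigr)=D\Psi(v)Z+o_P(1).\qquad∎
$$

The extrapolation result [2, Theorem 2] does not depend on (N) and is unaffected.

## 5. Comparison with the original proof

The proof in [2] analyses the numerator and denominator of $\hat S$ separately, as is also done in [6]. It then derives a limit theorem for their ratio and inverts it at thresholds of the form $q(\tau_j\alpha)+\sigma_nz_j$. The table lists what that route needs.

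| Ingredient in [2] | In Section 2 |
|---|---|
| Bias and variance of the kernel density estimator (Lemma 3) | Not needed |
| Bias expansion and Lyapunov argument for the numerator (Lemma 4) | The two moments (3) and the CLT |
| Three-term expansion of the ratio (Proposition 1) | Not needed |
| Uniformity of the domain-of-attraction limit (Lemma 2) | Not needed |
| Results from [9] on domains of attraction, auxiliary functions and regular variation | One derivative, giving (5) |
| Asymptotics of the tail probability and density at perturbed thresholds | The exact equivalence (2) and the integral (6) |

There are two reasons for the saving. First, the sign of $\hat S-\tau_j\alpha$ is the sign of a single i.i.d. sum. The smoothing bias of $g$ never appears, which is why neither the Lipschitz condition nor $kh^2\to0$ is needed. Second, the thresholds $q(u_j(z))$ have exactly known tail probabilities at $x$. Steps 1 and 2 therefore use nothing about the shape of the tail, and $\gamma$ enters only through the deterministic limit (5).
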